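# Smooth dynamically minimal surface maps, and the two obstructions to their existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyland proved that every orientation-preserving mapping class of an orientable surface contains a homeomorphism with the least possible number of periodic orbits of every period. We determine exactly when such a representative exists for an arbitrary mapping class of a compact surface of negative Euler characteristic. Whenever it exists, it can be chosen $C^\infty$. There are two obstructions. One is a forced choice between a period and its double. The other comes from orbits of index zero whose removal creates a horseshoe. We also prove the periodic Wecken theorem for all these classes.

## 1. Introduction

Throughout, $M$ is a compact connected surface with $\chi(M)<0$, possibly non-orientable and possibly with boundary, and $f$ is any homeomorphism of $M$. Isotopies need not fix the boundary, period means least period, and smooth means $C^\infty$. A homeomorphism isotopic to $f$ is *dynamically minimal* if, for every $n$, no homeomorphism isotopic to $f$ has fewer orbits of period $n$.

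### Previous results

- Boyland [Bo, Theorems 1.7 and 2.4] proved that a dynamically minimal *homeomorphism* exists when $M$ is orientable and $f$ preserves orientation.
- For *fixed points*, Jiang and Guo [JG] realized the minimum by a diffeomorphism without orientability assumptions, completing earlier work of Jiang and Ivanov.
- Gerber and Katok [GK] constructed smooth models of *pseudo-Anosov* maps.
- Jiang's invariants $NP_n(f)$ and $NF_n(f)$ bound below the number of points of period $n$ and of period dividing $n$ [Ji]. Jezierski [Je] realized $NF_n$ by continuous maps in dimension *at least three*.

Recent work [CHHU1, CHHU2, GT] develops Handel's semiconjugacy theorem [H] in pseudo-Anosov classes. In particular, [CHHU1] shows that this semiconjugacy has cellular fibres for smooth representatives of minimal entropy on closed surfaces. Combined with Bell's theorem [Be], this gives an entropy version of our second obstruction in that special case. Our proof is independent of those results and applies to all homeomorphisms and to reducible classes.

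### New results

In Section 2 we read off three things from the Nielsen–Thurston form of $f$: integers $e_n$, finitely many *floating packets* with orders $2d_1,\dots,2d_s$, and a finite directed *gate graph* $\Gamma$.

**Theorem 1.**

1. The following are equivalent:
   - $f$ is isotopic to a dynamically minimal homeomorphism;
   - $f$ is isotopic to a dynamically minimal smooth diffeomorphism;
   - there is no floating packet and $\Gamma$ has no directed cycle.
2. These conditions hold if $M$ is orientable and $f$ preserves orientation. Thus Boyland's theorem holds with a smooth representative.
3. For every $f$ and $n$, among homeomorphisms $g$ isotopic to $f$, the least number of orbits of period $n$ is $e_n$, and
$$\min_g\#\operatorname{Fix}(g^n)=\sum_{m\mid n}m\,e_m+\sum_{i:\ 2d_i\mid n}d_i .$$
Each minimum is attained by a smooth diffeomorphism. If $M$ is closed, these are also the minima among all continuous maps homotopic to $f$, and they equal $NP_n(f)/n$ and $NF_n(f)$.
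4. Every $f$ is isotopic to a smooth diffeomorphism that exceeds the minima $e_n$ by only finitely many orbits in total and has the least topological entropy in its isotopy class.

Theorem 1 follows from Theorem 2 below, which also computes the least possible excess in (4). Section 6 shows that each obstruction in (1) occurs without the other.

The construction uses the slow-down of Katok and Gerber–Katok [GK], a quadratic Lyapunov function in the manner of Lewowicz [Lw], and flows on quotients of finite-order pieces as in [Bo]. The proof of the second obstruction is inspired by [H]. It uses Bell's theorem and the path-stretching argument of Papini and Zanolin [PZ].

## 2. The reference map and the main theorem

### 2.1 Classes of orbits

Let $\widetilde M$ be the universal cover. Let $G$ be the group of pairs $(n,\text{a lift of }f^n)$, and call $n$ the *degree*. Every $g$ isotopic to $f$ defines an action of $G$ on $\widetilde M$ by lifts of powers of $g$.

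A *class* is a conjugacy class in $G$ of positive degree. A point over an orbit of period $n$ has cyclic stabilizer, generated by an element of degree $n$. The class of this generator is the *class of the orbit*. Write $\nu_g(c)$ for the number of orbits of $g$ in the class $c$.

An element $k$ of degree $n>0$ is *primitive* if it is not a proper power. It is *essential* if the projection of $\operatorname{Fix}(k)$, which is a Nielsen class of $g^n$, has nonzero index. This index is a homotopy invariant [Ji]. In Boyland's terminology, orbits of the same class are periodic Nielsen equivalent, and primitive means uncollapsible.

### 2.2 The reference map

We use the Nielsen–Thurston theorem without orientability assumptions, as in [JG]. After an isotopy, $f$ preserves a union of disjoint essential annuli and Möbius bands. The complementary pieces have negative Euler characteristic, and $f$ is of finite order or pseudo-Anosov on each cycle of pieces. We write $X^t$ for the flow of a vector field $X$.

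**Pseudo-Anosov pieces.** Collapse each boundary circle of these pieces to a *puncture*. This gives a closed, possibly disconnected, singular flat surface $\Sigma$ and a map $\varphi$ with derivative $\operatorname{diag}(\pm\lambda,\pm\lambda^{-1})$. Here $\lambda>1$ is constant on each cycle of components. Punctures count as singular points. Horizontal prongs are unstable and vertical prongs are stable.

Near the singular points, let $r$ be the distance to them and put
$$X_0=(\log\lambda)(x\partial_x-y\partial_y).$$
There $\varphi=\sigma\circ X_0^1$, where $\sigma$ is an isometry of finite order preserving $X_0$.

Fix $\delta>0$ small enough for Lemma 3. Take a smooth nondecreasing function $\psi(r)$ that vanishes exactly for $r\le\delta$ and equals $1$ for $r\ge2\delta$. Put $X=\psi X_0$. Let $\varphi_\delta$ equal $\sigma\circ X^1$ near the singular points and $\varphi$ elsewhere.

Delete $\{r<\delta/2\}$ around each puncture, and use $\varphi_\delta$ in place of $f$ on these pieces. At each remaining singular point, of cone angle $p\pi$, use $re^{2i\theta/p}$ as a smooth coordinate. Put $P=\Sigma\setminus\{r<\delta\}$.

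**Annuli and Möbius bands.** Their return maps now have finite order on the boundary. A homeomorphism of a Möbius band is determined up to isotopy rel boundary by its boundary values [E], so we may take it to have finite order. The return map of an annulus $\mathbb R/\mathbb Z\times[-1,1]$ can be taken to be
$$(\theta,t)\mapsto(\epsilon\theta+a+bt,\ \epsilon't),\qquad \epsilon,\epsilon'=\pm1.$$
It has finite order unless $\epsilon=\epsilon'$ and $b\neq0$.

In that *twisted* case, replace $bt$ by $b\eta(t)$, where $\eta$ is smooth, odd, zero near $0$, and equal to $\pm1$ near $\pm1$. If $\epsilon=1$, put the whole annulus into a set $A$. If $\epsilon=-1$, set aside a thin central annulus, the *core*, on which the return map is an involution with two fixed points. Put the two remaining annuli into $A$. Finally, compose with $X^1$, where $X=\xi(t)\partial_t$ is nonzero exactly on $\operatorname{int}A$ and flat at $\partial A$, and $\xi$ is odd when $\epsilon=-1$.

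Glue smooth models of the pieces along invariant collars. Since smooth structures on surfaces are unique up to isotopy, we obtain a smooth map $F_0$ isotopic to $f$. Let $R$ be the closure of $M\setminus(P\cup A)$. The construction has the following properties.

- **(R1)** $R$ contains $\partial M$, $\partial P$ and $\partial A$. Near $R$ we have $F_0=\sigma\circ X^1$, where $\sigma$ has finite order and $X$ is $\sigma$-invariant with zero set $R$.
- **(R2)** Every component of $R$ has negative Euler characteristic, or meets $P$, or is a core. Disc components surround singular points with at least three unstable prongs.
- **(R3)** There are no periodic points in $\operatorname{int}A$. An element of positive degree preserving a lifted component of $A$ translates the two boundary lines of the corresponding twisted annulus, and its core if there is one, by pairwise different amounts.

### 2.3 Statement of the main theorem

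A *packet* is a $\sigma$-cycle of components of $R$. Its *order* $m$ is the order of $\sigma$ on it. The quotient of a packet by $\sigma$ is a connected orbifold. Since point stabilizers are cyclic, its singular set consists of disjoint *cone points*, *mirror circles* and *mirror arcs*.

Each cone point and each mirror determines a class of orbits of $F_0$. Mirror classes have degree $m/2$. All other points of the packet lie in one *regular class*, of degree $m$. The classes of periodic orbits in $\operatorname{int}P$ are called *interior*. By Lemma 4, all the classes just listed are distinct.

Each end of a mirror arc lies on $\partial M$ or at a point where a prong meets $\partial P$. A **gate** is a mirror arc joining a stable prong to an unstable prong. The **gate graph** $\Gamma$ has one vertex for each cycle of components of $P$. Each gate gives an edge, directed from the vertex containing its stable prong to the vertex containing its unstable prong.

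A packet is **floating** if it has no cone points, has at least one mirror, and all its mirrors are circles or gates.

Define $\mu(c)=2$ for mirror arcs with both ends on $\partial M$. Define $\mu(c)=1$ for

- all other mirror arcs that are not gates;
- interior classes and cone points;
- regular classes of packets with neither cone points nor mirrors.

Put $\mu(c)=0$ for every other class, and let $e_n=\sum_{\deg c=n}\mu(c)$.

The *optional* classes are those of gates and mirror circles, together with the regular classes of floating packets. There are finitely many. For a set $S$ of optional classes, consider two conditions.

- **(C)** $S$ contains a class from every floating packet.
- **(A)** $S$ contains a gate from every directed cycle of $\Gamma$, loops included.

**Theorem 2.** Let $g$ be a homeomorphism isotopic to $f$, and let $S(g)$ be the set of optional classes in which $g$ has an orbit.

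- **(a)** We have $\nu_g\ge\mu$, and $S(g)$ satisfies (C).
- **(b)** If $S(g)$ fails (A), then the *excess* $\sum_c(\nu_g(c)-\mu(c))$ is infinite. Moreover, there are $n\ge1$ and $\kappa>0$ such that, for every $j\ge 1$, some single Nielsen class of $g^{nj}$ has at least $\kappa2^j$ points.

Conversely, let $S$ be a set of optional classes satisfying (C).

- **(c)** If $S$ satisfies (A), some smooth diffeomorphism $F$ isotopic to $f$ has $\nu_F=\mu+\mathbf 1_S$.
- **(d)** Whether or not (A) holds, for every $N$ some smooth diffeomorphism $F$ isotopic to $f$ has $\nu_F=\mu+\mathbf 1_S$ on all classes of degree at most $N$.

In particular, the least possible excess is the least size of a set satisfying (C) and (A).

## 3. Nielsen classes of the reference map

For a component of $\Sigma$, let $\widehat\Sigma$ be the metric completion of the universal cover of that component with its punctures removed. This is a CAT(0) space, with metric $d$.

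Flat geodesics minimize both horizontal and vertical variation. These variations therefore define pseudometrics $d_x,d_y$ satisfying
$$\max(d_x,d_y)\le d\le d_x+d_y.$$
Call the closed $\delta$-balls about singular points *stopped balls*.

**Lemma 3.** If $\delta$ is small, any two distinct fixed points of a lift to $\widehat\Sigma$ of a positive power of $\varphi_\delta$ lie in one stopped ball. A fixed point outside the stopped balls is nondegenerate.

*Proof.* Put $V=d_x^2-d_y^2$. Let $p\ne q$ be points that do not lie in one stopped ball. This condition is invariant, so for the first assertion it suffices to prove, for lifts of $\varphi_\delta$, that
$$V(\varphi_\delta p,\varphi_\delta q)>V(p,q).\tag{1}$$

For the unperturbed map,
$$V(\varphi p,\varphi q)-V(p,q)=(\lambda^2-1)d_x^2+(1-\lambda^{-2})d_y^2\ge\tfrac12(1-\lambda^{-2})d^2.$$
The maps $\varphi$ and $\varphi_\delta$ agree where $r\ge2\lambda\delta$, and their lifts differ by at most $4\lambda^2\delta$ elsewhere. Replacing one by the other changes the left side by $O(\delta d+\delta^2)$. Hence (1) holds if $d(p,q)\ge L\delta$, for some $L$ independent of $\delta$. It also holds if both points have $r\geq 2\lambda\delta$.

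In the remaining case, for small $\delta$, the unit-time $X$-trajectories of $p$ and $q$ stay in a convex conical neighbourhood of one singular point. At each time, one of two formulas for $V$ applies.

If the angle between the points is less than $\pi$, develop them into the plane. Then $V=(x_p-x_q)^2-(y_p-y_q)^2$. Writing $\psi_p=\psi(|p|)$, we get
$$\begin{aligned}\frac{\dot V}{2\log\lambda}&=\langle p-q,\ \psi_pp-\psi_qq\rangle\\&=(|p|-|q|)(\psi_p|p|-\psi_q|q|)+(\psi_p+\psi_q)(|p||q|-\langle p,q\rangle).\end{aligned}$$
This is positive because $\psi$ is nondecreasing, $p\neq q$ and $\psi_p+\psi_q>0$.

Otherwise the geodesic passes through the singular point, so $d_x=|x_p|+|x_q|$ and $d_y=|y_p|+|y_q|$. Then
$$\frac{\dot V}{2\log\lambda}=d_x(\psi_p|x_p|+\psi_q|x_q|)+d_y(\psi_p|y_p|+\psi_q|y_q|)>0.$$
Thus the Lipschitz function $V(X^tp,X^tq)$ has positive derivative almost everywhere. Since $\sigma$ preserves $V$, this proves (1).

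For a tangent vector $v$ at a point $z$ with $r>\delta$, the derivative of $v_x^2-v_y^2$ along the flow is
$$2\log\lambda\,\bigl(\psi|v|^2+\psi'(r)\langle z,v\rangle^2/r\bigr),$$
which is positive for $v\ne0$. So $D\varphi_\delta$ strictly increases this quadratic form outside the stopped balls. No iterate can therefore have eigenvalue $1$ at a fixed point there. ∎

Call the components of the preimages of $P,R,A$ in $\widetilde M$ the $P$-, $R$- and $A$-*pieces*. Give $R$ a $\sigma$-invariant metric that is Euclidean on the discs, and hyperbolic or flat with geodesic boundary on the other components. Each $R$-piece is then a convex subset of $\mathbb H^2$ or $\mathbb R^2$.

In the $F_0$-action, an element preserving an $R$-piece acts on it isometrically, and some power acts on it as a deck transformation. So the element has a fixed point in that piece if and only if it has finite order on it.

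**Lemma 4.** In the $F_0$-action, the fixed set of an element $k$ of positive degree is empty, or a single point over $\operatorname{int}P$, or a lifted cone point, or a lifted mirror, or an entire $R$-piece.

*Proof.* Points over $\operatorname{int}A$ are not fixed. A nonempty fixed set of an isometry of an $R$-piece is a point, a geodesic, or the whole piece. It thus suffices to show that any two distinct fixed points lie in one $R$-piece.

Suppose they do not. The pieces form a tree, and $k$ preserves each piece and each separating curve on the path between the two points. If this path contained a $P$-piece, the action on the corresponding $\widehat\Sigma$ would have two distinct fixed points not in one stopped ball. This contradicts Lemma 3.

The path is therefore $R_0,A_1,R_1,\dots,A_l,R_l$ with $l\ge1$, and $k$ has finite order on $R_0$ and $R_l$. By (R3) it has infinite order on $R_1$, so $l\ge2$. A nontrivial deck transformation then preserves two boundary lines of $R_1$. Hence $R_1$ is a strip with $A$-pieces on both sides, and it covers a core by (R2).

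Applying (R3) across the entire twisted annulus shows that $k$ has infinite order on $R_2$. The same argument shows that $R_2$ covers a core. This is impossible, since no component of $A$ joins two cores. ∎

**Lemma 5.**

1. Interior, cone and mirror classes are primitive. So is the regular class of a packet without cone points or mirrors. In a floating packet, the proper roots of the regular class are its mirror classes.
2. Interior classes and cone classes are essential. So are regular classes of packets without cone points, and classes of non-gate mirror arcs with both ends on $\partial P$.

*Proof.* (1) Suppose $u^l=k$ and $\operatorname{Fix}(k)\neq\emptyset$ in the $F_0$-action. Then $u$ preserves $\operatorname{Fix}(k)$. Either this set is a single point, or $u$ has finite order on the $R$-piece containing it. In both cases $u$ fixes a point of $\operatorname{Fix}(k)$.

For the classes claimed to be primitive, every such point has stabilizer $\langle k\rangle$, so $l=1$. In a floating packet, every stabilizer is generated by the regular element or by a reflection whose square is the regular element.

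(2) Interior classes have index $\pm1$ by Lemmas 3 and 4. Cone classes have index $1$.

A component $R_*$ of a packet of order $m$ is a Nielsen class of $F_0^m$, and $F_0^m=X^m$ near it. Let $p$ be the number of unstable prongs at $\partial R_*$. The exit set of a small isolating neighbourhood of $R_*$ consists of $p$ arcs and some circles. By the Poincaré–Hopf formula, the index is $\chi(R_*)-p$. By (R2) this is negative unless $R_*$ is a core, and cores have cone points.

Near a mirror arc with both ends on $\partial P$, the return map exchanges the two sides of the arc and of the prongs extending it. Contracting the transverse coordinate of the image to zero therefore creates no new fixed points. The index is thus that of the restriction to the extended arc. It is $1$ if both prongs are stable, $-1$ if both are unstable, and $0$ for a gate. ∎

**Proof of Theorem 2(a).** An essential primitive element has a fixed point in the $g$-action and generates its stabilizer. By Lemma 5, this accounts for all classes with $\mu>0$ except mirror arcs that meet $\partial M$.

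Let $k$ represent such an arc. For each end on $\partial M$, the element $k$ preserves and reverses the corresponding boundary line of $\widetilde M$. It therefore has a fixed point on that line in the $g$-action, with stabilizer $\langle k\rangle$.

If there are two such ends, the resulting orbits are distinct. Indeed, an element of $G$ carrying one fixed point to the other would commute with $k$. In the $F_0$-action it would exchange the ends of the segment $\operatorname{Fix}(k)$. It would then fix a point of that segment, and so be a power of $k$, a contradiction.

Finally, the regular element of a floating packet is essential, so it has a fixed point in the $g$-action. The stabilizer of this point is generated by one of its roots. By Lemma 5(1), the orbit lies in an optional class of that packet. ∎

## 4. Construction of the smooth representatives

We prove Theorem 2(c) and (d). Let $S$ satisfy (C). We change $X$, in an arbitrarily small neighbourhood of $R$, to a $\sigma$-invariant field $Y$ whose zero set is a union of discs. We then collapse these discs.

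The components of
$$\{\delta<r<2\delta,\ |xy|<\delta^2/2\}\subset P$$
are called *strips*. We have $|x|\neq|y|$ in a strip. Thus $r$ strictly decreases along $X$ in each *incoming* strip, where $|y|>|x|$, and strictly increases in each *outgoing* strip. All changes in $\operatorname{int}P$ will be made within strips, away from their lateral sides $|xy|=\delta^2/2$. These sides are flow lines.

### Step 1. Open the gates not in $S$

For such a gate, the field $X_0$ points into $R$ at its stable end and out of $R$ at its unstable end. Extend $X_0$ equivariantly to a nonvanishing field near the gate and tangent to it.

Take a thin flow box around the gate, with invariant flow coordinate $t$. Its flow lines run from an incoming strip across $R$ to an outgoing strip. In this box, $X$ is a nonnegative multiple of $\partial_t$.

Add $\varepsilon b\,\partial_t$, where $\varepsilon>0$ and $b\ge0$ is smooth, invariant and supported in the box. Choose $b$ so that $R\cap\{b>0\}$ is a band about the gate whose complement in $R$ has smooth boundary. Call this band a *channel*.

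### Step 2. Remove the unwanted circles

In $R/\sigma$, consider each mirror circle not in $S$ and each circle coming from a component of $\partial M$ that meets no mirror. In a thin collar $(\theta,y)\in\mathbb R/\mathbb Z\times[0,1)$ of this circle, add
$$b(y)(\alpha\,\partial_\theta+y\,\partial_y).$$
Here $\alpha$ is irrational, and $b\geq0$ is smooth and even, with $b(0)=1$, and is positive exactly for $|y|<1/2$. This field lifts smoothly to $M$. Its time-one map rotates the circle irrationally and strictly increases $y$ for $0<y<1/2$.

The zero set is now a smooth invariant subsurface $R'\subset R$. The orbifold $O=R'/\sigma$ still has one component for each packet, because we have only removed collars of parts of the boundary of $R/\sigma$.

### Step 3. Choose the discs

Choose the following *anchors* in $O$:

- every cone point;
- every remaining mirror arc that meets $\partial P$;
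- both endpoints of every mirror arc with both ends on $\partial M$;
- one point of every remaining mirror circle;
- one regular interior point for each regular class that has $\mu=1$ or lies in $S$.

There are exactly $\mu(c)+\mathbf 1_S(c)$ anchors for each non-interior class $c$. By (C), every component of $O$ has an anchor.

Call the image in $O$ of the topological frontier of $R'$ in $M$ the *frontier*. In each of its arcs and circles, choose a short open arc, called a *window*, whose closure avoids the mirrors and the flow boxes of Step 1. On $\partial P$, choose the window so that its closure borders a strip. Just outside every window, the current field is then transverse to the levels of the collar coordinate $r$, $t$ or $y$.

Take the union of the anchors and the frontier minus the windows. Its components are points and arcs, each containing at most one anchor. Those without an anchor come from frontier circles. Join each of these to an anchored component by an arc through the regular interior of $O$. These arcs can be chosen with disjoint interiors, because cutting from a new boundary circle does not disconnect a surface.

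We obtain a forest with exactly one anchor in each tree. Thicken it to a union $K$ of disjoint closed discs. Let $\partial K$ leave the frontier smoothly inside the windows, and cross the mirrors and $\partial M$ along collar fibres.

Each component of the preimage $\widehat K\subset M$ is a smooth disc, or a half-disc meeting $\partial M$ in one arc. Its stabilizer is that of a point over its anchor.

### Step 4. Remove the other zeros

The set $K$ contains all cone points and corners of $O$ and meets every boundary circle of its underlying surface. Hence the boundary components of $O\setminus K$ are open arcs. Cut $O\setminus K$ into simply connected regions along finitely many disjoint arcs with ends on $\partial K$.

Near each boundary arc and each cutting arc, prescribe a nonzero field tangent to the levels of a collar. This extends to a nowhere zero field on every region. Indeed, the tangent bundle of a region is trivial, and the prescribed neighbourhoods are disjoint and contractible. The angle of the field therefore lifts to a real function, which can be extended.

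The resulting field has no closed orbit. Such an orbit would lie in one region and bound a disc containing a zero.

Lift the field to $R'\setminus\widehat K$. Multiply it by a positive invariant function that decays fast enough for the product to extend smoothly and flatly by zero over $\widehat K$. One obtains such a function by giving sufficiently small positive weights to a partition of unity with compact supports.

The normal component of this field is flat along the frontier, so extend it by zero outside $R'$. Extend the tangential component smoothly and invariantly, with support near the windows. Add the result to the field from Step 2, and call the sum $Y$.

The tangential extensions do not affect the monotonicity of the collar coordinates. Thus $Y$ has zero set $\widehat K$, its flow preserves $R'$, and it has no closed orbit in $R'\setminus\widehat K$.

### Step 5. Find the periodic orbits

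Let $F_1$ equal $\sigma\circ Y^1$ near $R$ and $F_0$ elsewhere. Linear interpolation from $X$ to $Y$ gives an isotopy from $F_0$ to $F_1$.

On $R'$, a power of $F_1$ is a positive-time map of $Y$. So its periodic set in $R'$ is exactly $\widehat K$. It has no periodic points in $\operatorname{int}A$ or in the collars removed in Step 2.

For the other points near $R$, regard one step of an orbit as a unit-time $Y$-trajectory followed by $\sigma$. In an incoming strip, $r$ strictly decreases and the only exit is a channel. The same holds backwards in an outgoing strip. In a channel, $t$ strictly increases. Consequently, a periodic trajectory that meets a strip or a channel must cross a channel from its stable end to its unstable end.

The same monotonicity shows that no periodic trajectory of $F_0$ meets a strip. Therefore the periodic orbits of $F_1$ outside $\widehat K$ that cross no channel are exactly the orbits of $F_0$ in $\operatorname{int}P$. These orbits, and those in $\widehat K$, are stationary during the isotopy and so keep their classes.

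Between two channel crossings, a trajectory stays within one vertex of $\Gamma$. A periodic trajectory that crosses a channel thus gives a directed cycle of gates outside $S$. Under (A) there is none.

Without (A), each crossing takes time at least a constant multiple of $1/\varepsilon$, and $t$ increases strictly during it. For small $\varepsilon$, every periodic orbit that crosses a channel therefore has period greater than $N$.

### Step 6. Collapse

Collapse each component of $\widehat K$ to a point. Use invariant exterior collars as polar coordinates about the new points, with $\sigma$ acting isometrically on the angle. For a half-disc, the angle ranges over $[0,\pi]$.

In these coordinates $\sigma$ is orthogonal, and the coefficients of $Y$ vanish to infinite order at radius zero. Passing to Cartesian coordinates costs only finitely many inverse powers of the radius in each derivative. Hence $Y$ descends to a smooth field, and $F_1$ descends to a smooth diffeomorphism $F$.

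Identify the quotient with $M$ so that the collapse is the identity outside small disc or half-disc neighbourhoods of $\widehat K$. Then $F$ is homotopic to $f$ through maps preserving $\partial M$, and hence is isotopic to $f$ [E].

Each anchor gives one orbit in its own class, and all other periodic orbits are unchanged. This proves Theorem 2(c) and (d). ∎

## 5. A cycle of open gates forces a horseshoe

In this section $G$ acts by lifts of powers of $g$.

Give $M$ a hyperbolic metric with geodesic boundary. The closure $D$ of $\widetilde M$ in the compactified hyperbolic plane is a closed disc. The action of $G$ extends to $D$, and its restriction to the ideal points does not depend on $g$. A *half-disc* will mean one side of a crosscut of $D$.

Identify the interior of each pseudo-Anosov piece of the Thurston decomposition with the corresponding component of $\Sigma$ minus its punctures. We use the following standard facts about straightening its foliations [Le, CB]. For non-orientable pieces, they follow by passing to the orientation cover.

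- Lifted nonsingular leaves lie at uniformly bounded distance from geodesics. Lifted prongs lie at bounded distance from geodesic rays.
- Straightening gives two geodesic laminations that cross transversely, and every half-leaf is dense in its lamination.
- The ideal endpoint of a lifted prong is an endpoint of a leaf of the corresponding lamination.

**Lemma 6.** Suppose $k$ has positive degree and, in the action by lifts of powers of $\varphi$, preserves a lifted unstable prong $\rho$. Then the endpoint $a$ of $\rho$ is an attracting fixed point of $k$ on $D$ in the $g$-action. Its basin contains the open arc of $\partial D$ about $a$ bounded by the endpoints of the two adjacent stable prongs. The same holds for stable prongs and $k^{-1}$.

*Proof.* Parametrize $\rho$ by flat length. For all but countably many $t>0$, the vertical leaf through $\rho(t)$ is nonsingular. Let $H_t$ be the closed half-disc that it cuts off on the side of $a$.

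The horizontal distance between the leaves at $s$ and $t$ is $|s-t|$, and sets of bounded hyperbolic diameter have bounded horizontal diameter. So $a$ is not an endpoint of any of these leaves, and the leaves leave every compact set as $t\to\infty$. It follows that the $H_t$ form a neighbourhood basis of $a$.

For the Thurston representative, $k$ maps $H_t$ onto $H_{\Lambda t}$, where $\Lambda=\lambda^{\deg k}>1$. The two actions of $k$ are at bounded distance. Hence there is a constant $C_0$ such that, in the $g$-action, $kH_t\subset H_s$ whenever $0<s<\Lambda t-C_0$. Thus $a$ is attracting.

Both actions map $H_t\cap\partial D$ onto $H_{\Lambda t}\cap\partial D$, so these arcs lie in the basin. As $t\to0$, the leaf through $\rho(t)$ follows the two adjacent stable prongs for longer and longer. Its endpoints converge to theirs, so these arcs exhaust the stated open arc. ∎

Consider a lifted gate. Let $\gamma$ be the reflection generating its stabilizer in the $F_0$-action, and put $h=\gamma^2$. Let $a^-$ and $a^+$ be the endpoints of its stable and unstable prongs. Let $I^\pm$ be the open arcs about them from Lemma 6, and put $J^\pm=\partial D\setminus I^\pm$.

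The closures of $I^+$ and $I^-$ are disjoint. If the gate lies in a disc component of $R$, this is because its two prongs are opposite at a singularity of angle at least $3\pi$. Otherwise the gate ends on two distinct boundary lines of an $R$-piece. The two closed arcs then lie inside the disjoint open arcs cut off by those lines.

The element $h$ preserves all prongs at both ends of the gate. By Lemma 6, the point $a^+$ and the two endpoints of $I^-$ are attracting for $h$. Likewise $a^-$ and the two endpoints of $I^+$ are repelling. Define open subsets of $D$ as follows:

- $W^+$ is the basin of $a^+$, and $W^-$ is the backward basin of $a^-$;
- $\Omega^-$ is the union of the basins of the endpoints of $I^-$;
- $\Omega^+$ is the union of the backward basins of the endpoints of $I^+$.

Lemma 6 and the disjointness above give
$$I^\pm\setminus\{a^\pm\}\subset\Omega^\pm,\qquad \partial I^\pm\subset J^\mp,\qquad W^+\cap\Omega^-=\emptyset.\tag{2}$$

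**Lemma 7.** If $g$ has no orbit in the class of the gate, then $W^+$ is path connected and meets every neighbourhood of $a^-$.

*Proof.* Choose small relatively open half-discs $U^\pm$ about $a^\pm$, with closures in $W^\pm$. For a suitable $l>0$, the set $W^\pm$ is the increasing union of the half-discs $h^{\mp jl}U^\pm$, $j\geq0$. In particular it is path connected.

Suppose $W^+\cap W^-=\emptyset$. Then $D\setminus(W^+\cup W^-)$ is a nested intersection of closed discs. It is therefore a nonseparating plane continuum, and it is $\gamma$-invariant.

Bell's theorem [Be] says that a homeomorphism of the plane, of either orientation, has a fixed point in every invariant nonseparating continuum. Extend $\gamma$ radially to the plane. We obtain a fixed point in $D\setminus\{a^+,a^-\}$.

Since $\gamma$ reverses the orientation of $\partial D$, its only fixed points on that circle are $a^\pm$. So the new fixed point lies in $\widetilde M$. As $\gamma$ is primitive, its orbit is in the class of the gate, a contradiction.

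Thus $W^+\cap W^-$ contains a point. Its backward orbit lies in $W^+$ and converges to $a^-$. ∎

Say that a lifted gate is *linked to* a second one, whose data are marked by primes, if
$$J^+,\quad a'^-,\quad a^+,\quad J'^-$$
are pairwise disjoint and occur in this cyclic order, for one of the orientations of $\partial D$.

**Lemma 8.** If one gate is followed by another in $\Gamma$, every lift of the first is linked to some lift of the second.

*Proof.* After moving a lift of the second gate by an element of $G$, we may assume that the prongs ending at $a^+$ and $a'^-$ lie over the same pseudo-Anosov piece. Choose lifted leaves $\ell^u,\ell^s$ of its two laminations that cross at a point $z$.

By density of half-leaves, there are points $p_n\to a^+$ on a leaf ending at $a^+$, and deck transformations $\alpha_n$, with $\alpha_np_n\to z$. The translated leaves converge to $\ell^u$.

Seen from $p_n$, the set $J^+$ shrinks to the direction opposite to $a^+$. So, along a subsequence, $\alpha_na^+$ converges to one endpoint of $\ell^u$ and $\alpha_nJ^+$ converges to the other.

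In the same way, there are deck transformations $\alpha_n'$ for which $\alpha_n'a'^-$ and $\alpha_n'J'^-$ converge to the two endpoints of $\ell^s$. For large $n$, move the second gate by $\alpha_n^{-1}\alpha'_n$. ∎

**Proof of Theorem 2(b).** Suppose that a directed cycle of length $l$ avoids $S(g)$. By Lemma 8 there are lifted gates $\mathcal G_0,\dots,\mathcal G_l$ along this cycle, each linked to the next, with $\mathcal G_l=\tau\mathcal G_0$ for some $\tau\in G$. Put $\mathcal G_{l+1}=\tau\mathcal G_1$, and index the associated objects accordingly.

*Rectangles.* For $0\le i<l$, choose four pairwise disjoint closed half-disc neighbourhoods
$$L_i\supset J_i^+,\qquad B_i\ni a_{i+1}^-,\qquad E_i\ni a_i^+,\qquad T_i\supset J_{i+1}^-.$$
By (2), we can make them thin enough that
$$L_i\cup E_i\subset\Omega_{i+1}^-,\qquad B_i\cup T_i\subset\Omega_i^+.$$
Let $Q_i$ be the closed disc obtained by removing their relative interiors from $D$. For $i=l$, use the $\tau$-images of the sets with index $0$.

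A *crossing* of $Q_i$ is a path in $Q_i$ joining $L_i$ and $E_i$. By (2), we also have $Q_i\cap\partial D\subset\Omega_{i+1}^-$.

For $1\le i\le l$, Lemma 7 shows that $W_i^+$ meets $B_{i-1}$. It also contains $a_i^+\in T_{i-1}$. It avoids $L_{i-1}$, $E_{i-1}$ and $Q_{i-1}\cap\partial D$. Hence it contains a crosscut $\beta_i$ of $Q_{i-1}$ from $B_{i-1}$ to $T_{i-1}$. Every crossing of $Q_{i-1}$ meets $\beta_i$.

Convergence in a basin is uniform on compact sets. Using (2), we can therefore fix $N$ so large that, for $1\le i\le l$,
$$h_i^N\bigl(L_{i-1}\cup E_{i-1}\cup(Q_{i-1}\cap\partial D)\bigr)\subset\operatorname{int}L_i,\tag{3}$$
$$h_i^N(\beta_i)\subset\operatorname{int}E_i,\qquad h_i^{-N}(B_i\cup T_i)\subset\operatorname{int}T_{i-1}.\tag{4}$$
Interiors here are relative to $D$. We also take $N$ so large that
$$k=\tau^{-1}h_l^N\cdots h_1^N$$
has positive degree $n$.

*Stretching.* Given a crossing of $Q_{i-1}$, consider its part up to its first meeting with $\beta_i$ and its part after its last meeting. By (3) and (4), the $h_i^N$-image of either part joins $L_i$ and $E_i$ and avoids $B_i\cup T_i$. Each image therefore contains a crossing of $Q_i$.

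Define
$$C=\{z\in Q_0:\ h_i^N\cdots h_1^Nz\in Q_i\text{ for }1\le i\le l\}.$$
This set is compact and $kC\subset Q_0$. By (3) and (4), it avoids both $\partial D$ and $\beta_1$. So it is the union of two disjoint compact sets $C^0,C^1\subset\widetilde M$, one on each side of $\beta_1$. For each $e\in\{0,1\}$, every crossing of $Q_0$ has a subpath in $C^e$ whose $k$-image is a crossing.

For a word $w\in\{0,1\}^j$, put
$$C_w=\{z:\ k^iz\in C^{w_i}\text{ for }0\le i<j\}.$$
By induction, every crossing has a subpath in $C_w$ whose $k^j$-image is a crossing.

*Fixed points.* We now argue as in [PZ]. Identify $Q_0$ with the unit square so that its intersections with $L_0$ and $E_0$ are the left and right sides. Write $k^j=(u,v)$ on $C_w$.

By the intermediate value theorem, the compact set $\{z\in C_w:u(z)=z_1\}$ meets every path from the left side to the right side. By planar separation, it contains a continuum joining the bottom side to the top side. On this continuum, $v(z)-z_2$ is nonnegative at the bottom and nonpositive at the top, so it vanishes somewhere.

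Thus $k^j$ has a fixed point in every $C_w$, giving at least $2^j$ fixed points in $C$. The projection $C\to M$ has bounded multiplicity because $C$ is compact. This proves the bound $\kappa2^j$.

*Infinite excess.* Call an orbit of $g$ *ordinary* if its class is interior and it is the only orbit of $g$ in that class. We claim that at most one fixed point of $k^j$ lies over an ordinary orbit.

Suppose $z$ and $z'$ are two such points, with stabilizers generated by elements $q$ and $q'$ of positive degree. Both are roots of $k^j$. By Lemma 4, they generate the stabilizer of the same point in the $F_0$-action, so $q=q'$.

Since the orbits are ordinary, $z'=\alpha z$ for some $\alpha\in G$, and $\alpha$ commutes with $q$. In the $F_0$-action, $\alpha$ then fixes the unique fixed point of $q$. So $\alpha\in\langle q\rangle$ and $z'=z$, proving the claim.

If the excess were finite, all but finitely many periodic orbits would be ordinary. Only finitely many points of $C$ would lie over the exceptions. But there are at least $2^j-1$ such points for every $j$, a contradiction. ∎

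## 6. Proof of Theorem 1, and examples

**Part (3).** By Theorem 2(a), every $g$ has at least $e_n$ orbits of period $n$. If $2d_i\mid n$, the $i$-th floating packet contributes at least $d_i$ further points to $\operatorname{Fix}(g^n)$. This gives both lower bounds.

To attain them, apply Theorem 2(d) with $N=n$, taking $S$ to consist of one class from each floating packet. For the first bound, choose a class of degree different from $n$. For the second, choose a mirror class if $2d_i\mid n$ and the regular class otherwise.

When $M$ is closed, the proof of Theorem 2(a) uses only essential classes and their roots. It therefore applies to all continuous maps homotopic to $f$. This count of classes is the one defining $NP_n$ and $NF_n$ in [Ji], so our bounds do not exceed $NP_n(f)/n$ and $NF_n(f)$. Since our bounds are attained, equality holds.

**Part (1).** By (3) and Theorem 2(a), a homeomorphism is dynamically minimal exactly when its excess is zero. By Theorem 2(a)–(c), this is possible exactly when the empty set satisfies (C) and (A). It is then possible with a smooth diffeomorphism.

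**Part (2).** In this case there are no mirrors, so there are no gates or floating packets. The diffeomorphism of Theorem 2(c), with $S=\emptyset$, has one orbit in each essential primitive class and no other periodic orbits. Points of one orbit have equal indices, so every periodic point has nonzero index.

These are the properties in [Bo, Theorem 1.7] from which [Bo, Theorem 2.4] is deduced. Its conclusions about strong Nielsen classes therefore also hold for our smooth representative.

**Part (4).** The set of all optional classes satisfies (C) and (A), so Theorem 2(c) gives a smooth $F$ with finite excess. For any such $F$, Lemmas 3 and 4 give
$$\#\operatorname{Fix}(F^n)\le N(f^n)+O(1),$$
where $N$ is the Nielsen number. Katok's periodic point inequality [K], applied to the double if $\partial M\neq\emptyset$, and Ivanov's inequality [I] are the first and last steps in
$$h_{\rm top}(F)\le\limsup_n\frac{\log^+\#\operatorname{Fix}(F^n)}n\le\limsup_n\frac{\log^+N(f^n)}n\le h_{\rm top}(g).$$
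This holds for every $g$ isotopic to $f$. ∎

**Example 1: a floating packet and no gates.** Let $f$ be an orientation-reversing involution, with nonempty fixed set, of a closed orientable surface of genus at least two. There is one packet, and it is floating.

The class contains a smooth diffeomorphism whose only periodic point is a fixed point. It also contains one whose only periodic orbit has period two. But every map in the class has a point of period one or two. So no representative is dynamically minimal.

**Example 2: gate cycles and no floating packet.** The matrix $\begin{pmatrix}1&1\\1&0\end{pmatrix}$ induces an orientation-reversing pseudo-Anosov map of the sphere $\mathbb T^2/\pm1$. Its four one-pronged points form orbits of periods one and three. Replace them by crosscaps. This gives a mapping class of the closed non-orientable surface of genus four.

Model each crosscap by $\mathbb R\times[-1,1]$ modulo $(s,t)\sim(s+1,-t)$. Its return map reverses the boundary circle, so it is $(s,t)\mapsto(-s,t)$. This map has one isolated fixed point and one fixed arc. The arc joins the stable prong to the unstable prong. So no packet is floating, and $\Gamma$ consists of one vertex with two loops.

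For every $N$, a single smooth diffeomorphism in this class minimizes the number of orbits of all periods up to $N$. Yet no homeomorphism minimizes all periods at once. The least excess is two, and every homeomorphism in the class with exactly one fixed point has infinite excess.
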